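\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\paragraph{Proof.}}{\hfill $\square$\par\medskip}
\newenvironment{proofof}[1]{\paragraph{Proof of #1.}}{\hfill $\square$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Fm}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathbb{S}^1}
\newcommand{\hk}{\hslash}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{\bf Quantization of classical $R$-matrices on Poisson algebras of Laurent series}
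\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantization problem for the dispersionless Lax hierarchies related to the Poisson brackets $p^r(f_pg_x-f_xg_p)$, $r\in\Z$, is solved within the $R$-matrix formalism. Their classical $R$-matrices are shown to survive deformation quantization if and only if $r=0,1,2$. The star product is arbitrary, and the deformed $R$-matrix is not assumed to be local, continuous or translation invariant. The modified Yang-Baxter equation is not assumed either: on the quantized algebras it is proved to be necessary, up to a central term. Then the $R$-matrix property is dropped. For $r\neq0,1,2$ it is shown that no continuous translation invariant linear deformation of the projections gives commuting Lax flows. An application to pseudo-differential operators of fractional order is given.
\end{abstract}

\tableofcontents

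\section{Introduction}

Many soliton hierarchies have a dispersionless limit, in which an algebra of Lax operators degenerates to a Poisson algebra of symbols. The classical $R$-matrix formalism of Semenov-Tian-Shansky \cite{STS} works on both sides of this limit and supplies commuting flows together with their Hamiltonian structures. One can therefore try to go backwards, and obtain new soliton systems by quantizing a Poisson algebra together with its $R$-matrix.

The basic test of this idea is the family of Poisson algebras of Laurent series with the brackets $p^r(f_pg_x-f_xg_p)$. For every integer $r$ they carry $R$-matrices and multi-Hamiltonian dispersionless hierarchies. For $r=0,2$ the quantization gives pseudo-differential operators, and for $r=1$ it gives shift operators. In their review, B\l aszak and Szablikowski \cite[Section 3.1]{BS09} list as open the problem of finding, for the other values of $r$, a quantization that produces integrable dispersive systems. We know of no later solution.

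The aim of this article is to show that within the $R$-matrix formalism there is no such quantization. Thus the three known values of $r$ are the only possible ones. They are exactly the values for which the vector field $p^r\pr_p$ has no pole on the Riemann sphere.

In the first part of the paper we consider the Hamiltonian side of the problem. We bring all star products to a normal form. We prove that on the quantized algebras the Yang-Baxter equation, which in the general theory is only a sufficient condition, is also necessary modulo the center. Then we show that for $r\neq0,1,2$ no classical $R$-matrix has the required limit (Theorem \ref{main1}). So already the Lie bracket behind the linear Poisson tensor cannot be quantized. Nothing is assumed about the $R$-matrix except linearity.

In the second part we give up the Hamiltonian structure and ask only for commuting Lax flows. We allow nonlocal corrections and fractional powers of the deformation parameter, but we require translation invariance and continuity. The answer is again negative (Theorem \ref{main2}), and here the pole of $p^r\pr_p$ appears directly as the obstruction.

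Throughout, the space variable belongs to the circle. The results concern the construction of hierarchies from a quantized algebra and a linear map on it. They do not exclude that an individual finite-field reduction has a dispersive deformation of some other origin.

\section{Quantized Poisson algebras}

The passage from dispersionless to soliton hierarchies by means of star products goes back to Kupershmidt \cite{Kup} and Strachan \cite{Str}, see also \cite{DP}. The $R$-matrices for arbitrary $r$ were introduced by B\l aszak \cite{Bla}. The related systems are known as the $r$-th dispersionless modified KP and Dym hierarchies \cite{Man}, and are closely connected with the Kupershmidt hydrodynamic chains \cite{Pav}. Weyl-Moyal products for all $r$ were studied in \cite{BS03}.

\subsection{Poisson algebras and their $R$-matrices}

Let $\F$ be the algebra of smooth complex functions of $x\in\Si=\mathbb{R}/2\pi\Z$, and let $z=e^{\ii x}$. The real case reduces to this one by complexification. Let $\A=\F((p^{-1}))$, and let $\Fm=\Cm((p^{-1}))$ be the field of $x$-independent series. For $r\in\Z$ we equip $\A$ with the Poisson bracket
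\begin{equation}\label{pb}
\{f,g\}_r=p^r(f_pg_x-f_xg_p).
\end{equation}

A linear map $R$ on a Lie algebra is a {\it classical $R$-matrix} if $[a,b]_R=[Ra,b]+[a,Rb]$ is a Lie bracket. Equivalently \cite{STS,BS09},
\begin{equation}\label{jac}
[a,B(b,c)]+{\rm c.p.}=0,\qquad B(a,b):=[Ra,Rb]-R[a,b]_R,
\end{equation}
where c.p.\ denotes cyclic permutations. The (modified) Yang-Baxter equation YB($\alpha$) reads $B(a,b)=-\alpha[a,b]$. It implies \eqref{jac}.

Write $\A_{\ge j}$ and $\A_{<j}$ for the spaces of series in the powers $p^i$ with $i\ge j$ and $i<j$. For $k=1,2$ and every $r$, both $\A_{\ge k-r}$ and $\A_{<k-r}$ are Lie subalgebras. Hence
\begin{equation}\label{R0}
R_0=P_{\ge k-r}-\tfrac12\qquad k=1,2,
\end{equation}
where $P_{\ge k-r}$ is the projection, solves YB($\frac14$). It generates the hierarchy
\begin{equation}\label{dlax}
L_{t_n}=\{(L^n)_{\ge k-r},L\}_r\qquad n=1,2,\ldots.
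\end{equation}
The two further cases $(r,k)=(0,0),(2,3)$ belong to the KP theory and need no discussion here.

\subsection{Star products}

\begin{definition}
A star product is an associative $\Cm[[\hk]]$-bilinear product $f\star g=fg+\sum_{j\ge1}\hk^jC_j(f,g)$ on $\A[[\hk]]$, where the $C_j$ are bidifferential operators in $x,p$ with coefficients in $\A$, such that
\begin{equation*}
[f,g]:=\hk^{-1}(f\star g-g\star f)=\{f,g\}_r+O(\hk).
\end{equation*}
A quantization of $R_0$ consists of a star product and a $\Cm[[\hk]]$-linear map $R=R_0+O(\hk)$ that is a classical $R$-matrix for $[\cdot,\cdot]$.
\end{definition}

Two star products are equivalent if they are intertwined by a series $1+O(\hk)$ of differential operators. An equivalence carries quantizations of $R_0$ to quantizations of $R_0$.

Each $x$-independent vector field $Y=(p^r+O(\hk))\pr_p$ defines the Weyl-Moyal product
\begin{equation}\label{moyal}
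f\star_Yg=f\exp\Big(\frac{\hk}{2}(Y\otimes\pr_x-\pr_x\otimes Y)\Big)g.
\end{equation}
On $x$-independent elements it is the ordinary product. For $x$-independent $f,X$ and $\kappa\in\Z$, formula \eqref{moyal} gives
\begin{equation}\label{mode}
z^{-\kappa}\star_Yf\star_Yz^\kappa=e^{\ii\kappa\hk Y}f,\qquad
[f,Xz^\kappa]=\ii\kappa\,(S_\kappa Yf)\,Xz^\kappa,
\end{equation}
where
\begin{equation}\label{S}
S_\kappa=\frac{\sin(\kappa\hk Y/2)}{\kappa\hk Y/2}=1-\frac{\kappa^2\hk^2}{24}Y^2+O(\hk^4).
\end{equation}

The following is the usual classification of star products \cite{Vey,GR}, adapted to $\A$.

\begin{proposition}\label{normal}
Every star product is equivalent to $\star_Y$ with $Y=(1+\gamma p^{r-1})p^r\pr_p$, for some $\gamma=\gamma_1\hk+\gamma_2\hk^2+\ldots\in\hk\Cm[[\hk]]$.
\end{proposition}
\begin{proof}
A bidifferential Hochschild two-cocycle is the sum of a bivector and the coboundary of a differential operator \cite{Vey,GR}. This holds for $\A$ because the Hochschild differential is linear over $\A$, so that the statement reduces to constant coefficients.

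Suppose that $\star$ agrees with some $\star_Y$ of the above form modulo $\hk^j$. Their difference at order $j$ is a cocycle. After an equivalence $1+O(\hk^j)$ it equals $\frac12h\{\cdot,\cdot\}_r$ with $h\in\A$. If $j=1$, then $h=0$. If $j\ge2$, write
\begin{equation*}
h=\pr_xh_1+p^r\pr_ph_2+h_3p^{r-1}\qquad h_1\in\A\quad h_2\in\Fm\quad h_3\in\Cm.
\end{equation*}
The equivalence $\exp\big(\hk^{j-1}(h_1\pr_x+h_2p^r\pr_p)\big)$ is an automorphism of the commutative product. It does not change $\star$ modulo $\hk^j$, and it adds $-\frac12(\pr_xh_1+p^r\pr_ph_2)\{\cdot,\cdot\}_r$ to $C_j$. The remaining term is absorbed by adding $h_3\hk^{j-1}$ to $\gamma$. The successive equivalences converge $\hk$-adically.
\end{proof}

\subsection{The cases $r=0,1,2$}\label{good}

We recall the known positive result \cite{BS03,BS09}. Take the star product
\begin{equation*}
f\star g=\sum_{s\ge0}\frac{\hk^s}{s!}\,(p^r\pr_p)^sf\;\pr_x^sg.
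\end{equation*}
For $a,b\in\F$ the bracket $[ap^i,bp^j]$ contains only the exponents $i+j-s(1-r)$ with $s\ge1$. In particular:
\begin{itemize}
\item for $r=0$ they are at most $i+j-1$, and at least $\min(i,j)$ if $i,j\ge0$;
\item for $r=1$ they all equal $i+j$;
\item for $r=2$ they are at least $i+j+1$, and at most $\max(i,j)$ if $i,j\le0$.
\end{itemize}
In each case $\A_{\ge k-r}[[\hk]]$ and $\A_{<k-r}[[\hk]]$ are Lie subalgebras, so $R=R_0$ is a quantization.

It was observed in \cite{BS03} that for general $r$ the same subspaces do not give a splitting. That observation concerns a fixed product and fixed projections. It does not exclude corrections of $R_0$, and for the product \eqref{moyal} such corrections are needed even when $r=0$, see Example \ref{ex}.

\subsection{The remaining cases}\label{bad}

Let $r\neq0,1,2$ and $N=|r-1|\ge2$. We use a local parameter $\zeta$ at the pole of $p^r\pr_p$ and an integer $m$, defined by
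\begin{equation*}
\zeta=p,\quad m=N+k-1\quad(r\le-1);\qquad
\zeta=p^{-1},\quad m=N+2-k\quad(r\ge3).
\end{equation*}
Then $m\in\{N,N+1\}$, $p^{r-1}=\zeta^{-N}$ and $p^r\pr_p=\pm D$, where $D=\zeta^{1-N}\pr_\zeta$. Let $\A_+$ and $\A_-$ consist of the series in $\zeta^i$ with $i\ge m$ and $i<m$, and let $P_\pm$ be the projections onto them. Then $R_0=\pm(P_+-\frac12)$.

The lower signs occur for $r\ge3$. We remove them by passing to the opposite product and to $-R$. This affects neither \eqref{jac} nor the commutativity of Lax flows. So, whenever $r\neq0,1,2$, we take $R_0=P_+-\frac12$ and $\{f,g\}=(Df)g_x-f_xDg$, that is,
\begin{equation}\label{br}
\{a\zeta^i,b\zeta^j\}=(i\,ab'-j\,a'b)\,\zeta^{i+j-N}\qquad a,b\in\F.
\end{equation}
The bracket of the normal form from Proposition \ref{normal} becomes
\begin{equation}\label{expand}
[f,g]=\big(1+(\gamma_1\hk+\gamma_2\hk^2)\zeta^{-N}\big)\{f,g\}+\frac{\hk^2}{24}\Lambda^3(f,g)+O(\hk^3),
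\end{equation}
where $\Lambda=D\otimes\pr_x-\pr_x\otimes D$.

\section{Classical $R$-matrices on quantized algebras}

General cohomology theories for deformations of solutions of the modified Yang-Baxter equation can be found in \cite{Das,JS}. Here we need an explicit obstruction, and we need it for the weaker condition \eqref{jac}. The following theorem is the main result of the paper.

\begin{theorem}\label{main1}
Let $r\in\Z$ and $k\in\{1,2\}$. The $R$-matrix \eqref{R0} has a quantization if and only if $r\in\{0,1,2\}$.
\end{theorem}

The proof has three steps. First we derive the Yang-Baxter equation. Then we extract from it a deformation of the subalgebra $\A_+$. Finally we show that the relevant part of this deformation is given by differential operators, and that their symbols satisfy inconsistent equations.

\subsection{Yang-Baxter equation}

We use the following result of the theory of functional identities. Let $\mathfrak a$ be a unital associative ring with center $Z$. Assume that it contains an element $p$ such that for all $0\le i\le d$ there is a map $\mathcal E(y)=\sum_su_syv_s$, with $u_s,v_s\in\mathfrak a$, satisfying
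\begin{equation}\label{sdeg}
\mathcal E(p^j)=\delta_{ij}\qquad 0\le j\le d.
\end{equation}
Then every skew-symmetric map $B$ satisfying $[a,B(b,c)]+{\rm c.p.}=0$ has the form
\begin{equation}\label{quasi}
B(a,b)=\lambda_1ab+\lambda_2ba+\mu_1(a)b+\mu_2(b)a+\omega(a,b),
\end{equation}
where $\lambda_1,\lambda_2$ and the values of $\mu_1,\mu_2,\omega$ lie in $Z$. In the terminology of that theory, \eqref{sdeg} says that $\mathfrak a$ has infinite strong degree. Such a ring is $d$-free for every $d$, see \cite{BBC} and \cite[Chapter 2]{BCM}, and \eqref{quasi} is then a case of the theorem on quasi-polynomials \cite[Theorem 4.13]{BCM}.

\begin{proposition}\label{yb}
For any $r\in\Z$ and any star product, every $\Cm[[\hk]]$-linear classical $R$-matrix on $\A[[\hk]]$ satisfies
\begin{equation}\label{ybc}
[Ra,Rb]-R[a,b]_R+\alpha[a,b]=\omega(a,b)
\end{equation}
with $\alpha,\omega(a,b)\in\Cm[[\hk]]$. If $R=R_0+O(\hk)$, then $\alpha=\frac14+O(\hk)$ and $\omega=O(\hk)$.
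\end{proposition}
\begin{proof}
We may take $\star=\star_Y$. Let $\mathfrak a=\A((\hk))$. The lowest coefficient of a central element Poisson commutes with $p$ and $z$, so it is constant. By induction, $Z=\Cm((\hk))$.

The elements $p_\kappa=e^{\ii\kappa\hk Y}p$, $\kappa=0,\ldots,d$, of the field $\Fm((\hk))$ are distinct. Hence the Vandermonde system $\sum_\kappa u_\kappa p_\kappa^j=\delta_{ij}$ has a solution in this field. By \eqref{mode}, the map $\mathcal E(y)=\sum_\kappa u_\kappa\star z^{-\kappa}\star y\star z^\kappa$ satisfies \eqref{sdeg}. So \eqref{quasi} holds, and its skew-symmetrization gives
\begin{equation*}
B(a,b)=-\alpha[a,b]+\mu(a)b-\mu(b)a+\omega(a,b).
\end{equation*}
Now \eqref{jac} reduces to $\mu(a)[b,c]+{\rm c.p.}=0$. For the triple $p,z,pz^2$ the three brackets are nonzero and lie in different Fourier modes. Thus $\mu(p)=\mu(z)=0$, and the triple $a,p,z$ gives $\mu(a)=0$ for all $a$.

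Finally, $\pr_xB(p,z)=-\alpha\,\pr_x[p,z]$ and $\pr_x\{p,z\}_r\neq0$. Therefore $\alpha$, and then also $\omega$, contains no negative powers of $\hk$. The last statement follows in the same way, because $R_0$ solves YB($\frac14$).
\end{proof}

\subsection{Deformed subalgebra}

In the rest of this section $r\neq0,1,2$, and the star product is in normal form.

\begin{lemma}\label{sub}
If $R_0$ has a quantization, then there are linear maps $T_1,T_2:\A_+\to\A_-$ with the following property. For $f,g\in\A_+$ put
\begin{equation*}
\sigma_s=\{T_sf,g\}+\{f,T_sg\},\qquad y_1=\sigma_1+\gamma_1\zeta^{-N}\{f,g\}.
\end{equation*}
Then
\begin{equation}\label{first}
T_1\{f,g\}\equiv P_-y_1\pmod{\Cm},
\end{equation}
and, modulo $\Cm+\F\zeta^N$,
\begin{equation}\label{second}
\begin{split}
T_2\{f,g\}-P_-\sigma_2\equiv{}&P_-\Big(\tfrac1{24}\Lambda^3(f,g)+\{T_1f,T_1g\}\Big)-T_1P_+y_1\\
&+P_-\Big(\gamma_1\zeta^{-N}\sigma_1+\gamma_2\zeta^{-N}\{f,g\}\Big).
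\end{split}
\end{equation}
Moreover, for every $H\in\A+\Cm\ln\zeta$ the same holds with $T_1+P_-\{H,\cdot\}$ in place of $T_1$ and a suitable $T_2$.
\end{lemma}
\begin{proof}
Let $P=\frac12+(4\alpha)^{-1/2}R=P_++O(\hk)$. After a rescaling of $\omega$, equation \eqref{ybc} reads
\begin{equation}\label{rb}
(1-P)[Pa,Pb]+P[(1-P)a,(1-P)b]=\omega(a,b)\in\hk\Cm[[\hk]].
\end{equation}

First consider $e=P1$. Since $1\in\A_-$, we have $e=\hk e_1+O(\hk^2)$. For $b=1$ equation \eqref{rb} says that $[Pa,e]-P[a,e]$ is constant. So $P_-\{a,e_1\}\in\Cm$ for $a\in\A_+$. Take $a=u\zeta^m$ with $u\in\F$ of small support, and let $h\zeta^i$ be a term of $e_1$ with $i<N$. By \eqref{br}, the function $m\,uh'-i\,u'h$ is constant, hence zero. As $u$ is arbitrary, $h'=0$ and $ih=0$. Thus
\begin{equation}\label{e1}
P_-e_1\in\Cm+\F\zeta^N.
\end{equation}

Next, since $P^2-P=O(\hk)$, the series
\begin{equation*}
\Pi=\tfrac12+\big(P-\tfrac12\big)\big(1+4(P^2-P)\big)^{-1/2}
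\end{equation*}
is well defined. It is a projection, it commutes with $P$, and $\Pi=P+O(\hk)$. Its image $\mathfrak g_+$ is the graph of a map $T=\hk T_1+\hk^2T_2+\ldots$ from $\A_+[[\hk]]$ to $\A_-[[\hk]]$, and $P$ maps $\mathfrak g_+$ onto itself.

Apply $1-\Pi$ to \eqref{rb} with $a,b\in\mathfrak g_+$. The second term becomes $O(\hk^3)$, because $(1-\Pi)P$, $(1-P)a$ and $(1-P)b$ are all $O(\hk)$. On the kernel of $\Pi$ the inverse of $1-P$ is $1+P+O(\hk^2)$. Therefore
\begin{equation*}
(1-\Pi)\big([Pa,Pb]-\omega(a,b)(1+e)\big)=O(\hk^3).
\end{equation*}
Choose $a,b$ so that $Pa=f+Tf$ and $Pb=g+Tg$. For $y=[f+Tf,g+Tg]$ we obtain
\begin{equation*}
P_-y-TP_+y=\omega(a,b)(1+\hk P_-e_1)+O(\hk^3).
\end{equation*}
By \eqref{expand} and \eqref{e1}, the coefficients of $\hk$ and $\hk^2$ give \eqref{first} and \eqref{second}.

For the last statement, note that $\star_Y$ extends to $\A[\ln\zeta][[\hk]]$, and that $[H,\cdot]$ restricts to a derivation of $\A[[\hk]]$. Conjugation of $R$ by the automorphism $\exp(\hk[H,\cdot])$ gives another quantization. It replaces $\mathfrak g_+$ by its image, which adds $P_-\{H,\cdot\}$ to $T_1$.
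\end{proof}

\subsection{Locality}

We decompose $T_s$ into the parts $T_s^\delta$, $\delta\ge1$, which lower the degree in $\zeta$ by $\delta$. Such a part has the form $a\zeta^i\mapsto c_i(a)\zeta^{i-\delta}$, with linear maps $c_i:\F\to\F$ for $m\le i<m+\delta$. Let $f=a\zeta^i$ and $g=b\zeta^j$. If $i+j-N-\delta<m$, then the coefficient of $\zeta^{i+j-N-\delta}$ in $T_s\{f,g\}-P_-\sigma_s$ is
\begin{equation}\label{E}
\begin{split}
E_{ij}(a,b)={}&c_{i+j-N}(i\,ab'-j\,a'b)-(i-\delta)c_i(a)b'+j\,c_i(a)'b\\
&-i\,a\,c_j(b)'+(j-\delta)a'c_j(b).
\end{split}
\end{equation}

We shall use Peetre's theorem \cite{Pee}: a linear map $\F\to\F$ that does not enlarge supports is a differential operator with smooth coefficients.

\begin{lemma}\label{local}
Let $n\ge2m-N$ and $d\ge0$, and let $c_m,\ldots,c_n:\F\to\F$ be linear. Call a pair $i,j\ge m$ admissible if $i+j-N\le n$. Assume that for each admissible pair $E_{ij}$ is a bidifferential operator of total order at most $d+1$, plus a constant-valued term that may occur only if $i+j-N=\delta$.
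\begin{enumerate}
\item[(i)] After a constant-valued map is subtracted from $c_\delta$ (if $m\le\delta\le n$), all $c_i$ are differential operators and the constant-valued terms vanish.
\item[(ii)] If the largest order $\nu$ of these operators exceeds $d$, then their coefficients of $\pr_x^\nu$ coincide, and either $\nu=1$ or $\delta=m\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(i,m)$ be admissible, and let $a,b\neq0$ have disjoint supports. These supports do not cover the circle. Evaluation at a point outside both shows that the constant term is zero, so $E_{im}(a,b)=0$. Outside the support of $a$ this means
\begin{equation*}
(i-\delta)c_i(a)b'=m\,c_i(a)'b.
\end{equation*}
The values of $b$ and $b'$ at such a point are arbitrary. Hence $c_i(a)'$ and $(i-\delta)c_i(a)$ vanish there. For $i\neq\delta$ Peetre's theorem applies to $c_i$. For $i=\delta$ it applies to $\pr_x\circ c_\delta$. The values of this operator have zero mean, so it equals $\pr_x\circ\tilde c$ for a differential operator $\tilde c$. Then $c_\delta-\tilde c$ is constant-valued. Notice that a constant-valued part of $c_\delta$ does not contribute to the last four terms of \eqref{E}.

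This covers all indices except $i=n$ when $m=N+1$. In that case the first terms of \eqref{E} in $E_{m,n-1}(z,z^{-1}b)-E_{m,n-1}(1,b)$ add up to $-\ii(m+n-1)c_n(b)$. The other terms are differential in $b$. So $c_n$ is differential, up to a constant-valued map if $n=\delta$.

After the subtraction all $E_{ij}$ are bidifferential. A constant-valued bidifferential operator is zero, which completes the proof of (i).

(ii) Let $\alpha_i(x)$ be the coefficient of $\pr_x^\nu$ in $c_i$. Let $\xi$ and $\eta$ stand for the derivatives of $a$ and $b$. The symbol of $E_{ij}$ of order $\nu+1$ is
\begin{equation}\label{symbol}
\alpha_{i+j-N}(i\eta-j\xi)(\xi+\eta)^\nu-\alpha_i\xi^\nu\big((i-\delta)\eta-j\xi\big)-\alpha_j\eta^\nu\big(i\eta-(j-\delta)\xi\big),
\end{equation}
and it vanishes since $\nu>d$. The coefficients of $\xi^{\nu+1}$ and $\eta^{\nu+1}$ give $\alpha_i=\alpha_j=\alpha_{i+j-N}$. The pairs $(m,j)$ show that all $\alpha_i$ equal $\alpha_m$, which is therefore not identically zero. If $\nu\ge2$, the coefficient of $\xi\eta^\nu$ for $i=j=m$ is $(m\nu-\delta)\alpha_m$.
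\end{proof}

The obstruction lies in the part of \eqref{second} with $\delta=2N$. There $T_1$ enters through the products of $T_1^\delta$ and $T_1^{2N-\delta}$. We have no control of the parts of $T_1$ with small $\delta$, so we remove their partners.

\begin{lemma}\label{gauge}
In Lemma \ref{sub} one can choose $T_1$ so that:
\begin{enumerate}
\item[(i)] for $N<\delta<2N$ the map $T_1^\delta$ takes values in $\Cm$;
\item[(ii)] up to a map with values in $\Cm$, the components of $T_1^N$ are differential operators of order at most one, and their coefficients of $\pr_x$ vanish at $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\le\delta<2N$. By \eqref{first}, Lemma \ref{local} applies to $T_1^\delta$ with $n=m+\delta-1$ and $d=0$. Here $n\ge2m-N$ because $\delta\ge2$. Since $\delta<2m$, the components have order at most one and a common coefficient $\alpha_\delta(x)$ of $\pr_x$. Now
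\begin{equation*}
\{h\zeta^{N-\delta},a\zeta^i\}=\big((N-\delta)ha'-i\,h'a\big)\zeta^{i-\delta},\qquad
\{\ln\zeta,a\zeta^i\}=a'\zeta^{i-N}.
\end{equation*}
So a suitable $H$ in Lemma \ref{sub} makes $\alpha_N(0)=0$, and $\alpha_\delta=0$ for all $N<\delta<2N$. This proves (ii).

For $N<\delta<2N$ the components, with the constant-valued part removed, are now multiplications by functions $\beta_i$, and $E_{ij}=0$. The coefficients of $ab'$ and $a'b$ give
\begin{equation*}
\beta_{i+j-N}=\beta_i+\beta_j-\delta\,\beta_i/i=\beta_i+\beta_j-\delta\,\beta_j/j.
\end{equation*}
Put $\varphi=\beta_m/m$. For each admissible pair $(m,j)$ we get
\begin{equation*}
\beta_j=j\varphi,\qquad\beta_{j+m-N}=(j+m-\delta)\varphi.
\end{equation*}
Since $\delta\ge3$, both $(m,m)$ and $(m,2m-N)$ are admissible. They give $\beta_{2m-N}=(2m-\delta)\varphi=(2m-N)\varphi$. Hence $\varphi=0$, and all $\beta_i$ vanish.
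\end{proof}

\subsection{The obstruction}

\begin{proofof}{Theorem \ref{main1}}
The cases $r=0,1,2$ were treated in Section \ref{good}. Suppose that $r\neq0,1,2$ and that a quantization exists. Choose $T_1$ as in Lemma \ref{gauge}. In \eqref{second} take $f=a\zeta^i$ and $g=b\zeta^j$ with $i,j\ge m$ and $i+j-N\le N+3$, and consider the coefficient of $\zeta^{i+j-3N}$. This exponent is at most $3-N<N$. So the projection $P_-$ and the ambiguity $\F\zeta^N$ play no role.

The left-hand side gives $E_{ij}$ for the components of $T_2^{2N}$. On the right-hand side we have the following contributions.
\begin{itemize}
\item The products of $T_1^\delta$ and $T_1^{2N-\delta}$ with $\delta\neq N$ are zero or constant. Indeed, one of the two maps takes values in $\Cm$, and constants are central.
\item The terms quadratic in $T_1^N$ are, up to a constant, bidifferential of order at most three. Their third-order symbols vanish at $x=0$.
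\item The terms with $\gamma_1$ involve only $T_1^N$. Up to a constant, they have order at most two. The term with $\gamma_2$ has a different degree in $\zeta$.
\item The term $\Lambda^3$ has the symbol
\begin{equation}\label{L3}
i(i-N)(i-2N)\eta^3-3ij(i-N)\xi\eta^2+3ij(j-N)\xi^2\eta-j(j-N)(j-2N)\xi^3.
\end{equation}
\end{itemize}
Constants occur only when the exponent is zero. So Lemma \ref{local} applies with $\delta=2N$, $n=N+3$ and $d=2$. Since $2N<3m$, the components $c_m,\ldots,c_{N+3}$ have order at most two.

Let $\tau_i/24$ be the coefficient of $\pr_x^2$ in $c_i$ at $x=0$. Then \eqref{symbol}, with $\nu=2$, $\delta=2N$ and $\tau_i$ in place of $\alpha_i$, equals \eqref{L3}. The coefficients of $\eta^3$ and $\xi\eta^2$ give
\begin{equation*}
\tau_{i+j-N}=\tau_j+(i-N)(i-2N),\qquad
(2i-j)\tau_{i+j-N}+(j-2N)\tau_j=-3ij(i-N).
\end{equation*}
For $i\neq N$ we eliminate $\tau_{i+j-N}$, divide by $2(i-N)$ and find
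\begin{equation}\label{tau}
\tau_j=-Nj-i(i+j-2N).
\end{equation}
Take $j=N+1$. Both $i=N+1$ and $i=N+2$ are allowed, and they give
\begin{equation*}
\tau_{N+1}=-N(N+1)-2(N+1),\qquad\tau_{N+1}=-N(N+1)-3(N+2).
\end{equation*}
These values differ by $N+4$, which is a contradiction.
\end{proofof}

Notice that \eqref{ybc} was used only modulo $\hk^3$. For $r\neq0,1,2$ the Yang-Baxter equation thus has no solution $R_0+O(\hk)$ even to this accuracy. The order is sharp, since for $\gamma=0$ the map $R_0$ itself is a solution modulo $\hk^2$.

\begin{example}\label{ex}
Consider the Harry Dym case $r=0$, $k=2$, which corresponds to $N=1$ and $m=2$. For the product \eqref{moyal} with $Y=\pr_p$ the subalgebra $\A_{\ge2}$ deforms to $p\star\A_{\ge0}[[\hk]]\star p$, and
\begin{equation*}
p\star a\star p=ap^2-\tfrac14\hk^2a''.
\end{equation*}
So $\tau_2=-6$, in agreement with \eqref{tau} for $i=j=2$. The pair $(3,2)$ gives no condition, because $p^{i+j-3N}=p^2$ lies in $\A_+$. For $r=-1$ both pairs give conditions, namely $\tau_3=-12$ and $\tau_3=-18$.
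\end{example}

\section{Lax hierarchies on quantized algebras}

Theorem \ref{main1} leaves two ways out. The Lax flows might commute although $R$ is not a classical $R$-matrix. Also, $R$ might contain fractional powers of $\hk$, which is natural because $\hk$ has the same weight as $\zeta^N$. In this section we exclude both for translation invariant systems.

A different approach to dispersive deformations, based on hydrodynamic reductions of $(2+1)$-dimensional equations, is due to Ferapontov, Moro and Novikov \cite{FM,FMN}. It proceeds order by order, and in \cite{FNS} it gave second-order obstructions for a class of Hamiltonian systems. We instead linearize the Lax flows at constant solutions and compare two Fourier modes.

Let $\hk=\ep^s$ for an integer $s\ge1$, and let $\K=\Fm[[\ep]]$. We equip $\A[[\ep]]$ with the product \eqref{moyal} for any $Y\in(p^r+\ep\K)\pr_p$. This includes all the normal forms of Proposition \ref{normal}. A linear map on $\A$ is called {\it continuous} if for every $i$ it sends some $\A_{<j}$ into $\A_{<i}$. This is a condition on the variable $p$ only, so nonlocal operators in $x$ are allowed.

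\begin{theorem}\label{main2}
Let $r\neq0,1,2$, $k\in\{1,2\}$ and $R=R_0+\sum_{j\ge1}\ep^jR_j$, where the linear maps $R_j:\A\to\A$ are continuous and commute with $\pr_x$. Then the vector fields
\begin{equation}\label{lax}
L_{t_n}=[R(L^{\star n}),L]\qquad n=1,2,\ldots
\end{equation}
do not pairwise commute. More precisely, the commutator of two of them is nonzero at some point $L=p+u_0+u_1p^{-1}+\ldots$ with $u_i\in\F[[\ep]]$.
\end{theorem}

Until the end of the proof we suppose that all these commutators vanish. We use the conventions of Section \ref{bad}, so that $Y=D+O(\ep)$ and $P:=R+\frac12=P_++O(\ep)$. In \eqref{lax} we may replace $R$ by $P$.

\subsection{Linearized flows}

Since $P$ commutes with $\pr_x$, we have $P(Xz^\kappa)=(P^{(\kappa)}X)z^\kappa$ for some operators $P^{(\kappa)}$ on $\K$. Fix $\kappa\neq0$. We identify elements of $\K$ with multiplication operators, and for $u,a\in\K$ we define the operators
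\begin{equation*}
M(u,a)=a-P^{(\kappa)}u,\qquad W(u,a)=P^{(\kappa)}a-aP^{(\kappa)}+P^{(\kappa)}uP^{(\kappa)}.
\end{equation*}
Direct multiplication gives
\begin{equation}\label{prod}
M(u,a)M(v,b)=M(ub+va,ab)+W(u,a)\,v.
\end{equation}
For $f\in\K$ let $u_f=S_\kappa Yf$ and $a_f=S_\kappa YP^{(0)}f$. Write $M_f=M(u_f,a_f)$ and $W_f=W(u_f,a_f)$. By \eqref{prod},
\begin{equation}\label{C}
C(f,g):=M_fM_g-M_gM_f=W_fu_g-W_gu_f.
\end{equation}

\begin{lemma}\label{lin}
$C(f,g)=0$ for all $f,g\in\K$.
\end{lemma}
\begin{proof}
Let $L\in p+\Cm[[p^{-1}]]$. All the vector fields \eqref{lax} vanish at $L$, and $u_L$ is invertible in $\K$. Consider the variation $[L,Xz^\kappa]=\ii\kappa\,u_LXz^\kappa$ of $L$. By the Leibniz rule, the variation of $f=L^n$ is $[f,Xz^\kappa]$. So the linearization of \eqref{lax} sends $[L,Xz^\kappa]$ to
\begin{equation*}
\big[L,\,[Pf,Xz^\kappa]-P[f,Xz^\kappa]\big]=\ii\kappa\,[L,(M_fX)z^\kappa].
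\end{equation*}
At a common zero, the linearization of a commutator of vector fields is, up to sign, the commutator of their linearizations. Therefore
\begin{equation}\label{Cpow}
C(L^n,L^l)X=0\qquad n,l\ge1,
\end{equation}
whenever $u_LX$ contains no positive powers of $p$.

Now fix $j$ and work modulo $\ep^j$. Then \eqref{Cpow} holds for all $X$ whose degree in $p$ is below a bound independent of $L$. Call such $X$ small. The choice $L=p$ gives $C(p^i,p^l)X=0$ for $i,l\ge1$. For $i\le0$ take $L=p+\tau p^i$ with $\tau\in\Cm$, and $n=1$. The term linear in $\tau$ gives
\begin{equation*}
C(p^i,p^l)X+l\,C(p,p^{i+l-1})X=0.
\end{equation*}
Hence, for every $i\in\Z$ and all large $l$, the operator $C(p^i,p^l)$ vanishes on small $X$.

Let $f,g$ be powers of $p$, let $X\in\K$ be arbitrary, and let $h=p^l$. We have $u_h=\pm lp^{l+r-1}(1+O(\ep))$, where the degree in $p$ of each coefficient of the last factor is bounded independently of $l$. So $u_fX/u_h$ and $u_gX/u_h$ are small for large $l$. By \eqref{C},
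\begin{equation*}
W_f(u_gX)=W_h(u_fu_gX/u_h)=W_g(u_fX).
\end{equation*}
Thus $C(f,g)=0$ modulo $\ep^j$ for powers of $p$. By bilinearity and continuity this holds for all $f,g\in\K$, and $j$ was arbitrary.
\end{proof}

Let $\Gamma_\kappa$ be the set of pairs $(u,a)\in\K^2$ such that $M(u,a)$ commutes with $M_p$. It is a $\Cm[[\ep]]$-module, and $(\ep u,\ep a)\in\Gamma_\kappa$ implies $(u,a)\in\Gamma_\kappa$. It contains $(0,1)$ and, by Lemma \ref{lin}, all pairs $(u_f,a_f)$.

Let $\Oo\subset\Fm$ be the ring of elements containing only nonnegative powers of $\zeta$. For $u\in\Fm$, let $u^{\rm reg}\in\Oo$ be obtained by deleting the negative powers.

\begin{lemma}\label{ring}
The module $\Gamma_\kappa$ has the following properties.
\begin{enumerate}
\item[(i)] If $(u_i,a_i),(v_i,b_i)\in\Gamma_\kappa$ and $\sum_iu_iv_i=0$, then
\begin{equation*}
\Big(\sum_i(u_ib_i+v_ia_i),\ \sum_ia_ib_i\Big)\in\Gamma_\kappa.
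\end{equation*}
\item[(ii)] If $(u,a)\in\Gamma_\kappa$, then $a\in\Oo+\ep\K$. If moreover $u=0$, then $a\in\Cm[[\ep]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi=W_pu_p^{-1}$. By \eqref{prod}, a pair $(u,a)$ lies in $\Gamma_\kappa$ if and only if $W(u,a)=\Phi u$. So in (i) the last terms of \eqref{prod} add up to $\Phi\sum u_iv_i=0$. The operator $M$ of the new pair is then $\sum M(u_i,a_i)M(v_i,b_i)$, which commutes with $M_p$.

For (ii) we work modulo $\ep$, where $P^{(\kappa)}=P_+$. Multiplication by $u^{\rm reg}$ preserves the image of $P_+$, and multiplication by $u-u^{\rm reg}$ preserves its kernel. Hence $W(u,u^{\rm reg})=P_+u$ for all $u\in\Fm$. Also,
\begin{equation}\label{lam}
DP_+f=(Df)^{\rm reg}-\lambda(Df),
\end{equation}
where $\lambda(u)=0$ if $m=N$, and $\lambda(u)$ is the coefficient of $\zeta^0$ in $u$ if $m=N+1$. Adding a constant to $a$ does not change $W(u,a)$, so $\Phi=P_+$.

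For $(u,a)\in\Gamma_\kappa$ we thus have $W(u,a)=W(u,u^{\rm reg})$, that is, $a-u^{\rm reg}$ commutes with $P_+$. Applying it to $\zeta^m$ and $\zeta^{m-1}$, we see that it is constant. This proves the first claim. If $u=0$, we subtract this constant from $a$, divide by $\ep$ and repeat.
\end{proof}

\subsection{Comparison of two modes}

\begin{proofof}{Theorem \ref{main2}}
Let $\rho(u)\in\Cm[[\ep]]$ be the coefficient of $\zeta^{-1}$ in $u/Y(\zeta)$. Then $\ker\rho=Y\K$, and the operators $S_\kappa^{\pm1}$ preserve this space. Choose a $\Cm[[\ep]]$-linear right inverse $Y^{-1}:\ker\rho\to\K$, and define on $\ker\rho$
\begin{equation*}
Q=YP^{(0)}Y^{-1}+\lambda,\qquad Q_\kappa=S_\kappa QS_\kappa^{-1}.
\end{equation*}
For $f=Y^{-1}S_\kappa^{-1}u$ we have $u_f=u$, and $a_f$ differs from $Q_\kappa u$ by a constant. Hence
\begin{equation}\label{graph}
(u,Q_\kappa u)\in\Gamma_\kappa\qquad u\in\ker\rho.
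\end{equation}
By \eqref{lam}, $Qu\equiv u^{\rm reg}$ modulo $\ep$. The map $Q$ does not depend on $\kappa$, so \eqref{S} gives
\begin{equation}\label{diff}
Q_2-Q_1=-\frac{\hk^2}{8}\,(Y^2Q-QY^2)+O(\hk^4).
\end{equation}

Modulo $\ep$ we have $\rho(\zeta^j)=\delta_{j,-N}$. Thus there is $g=1+\sum_{l=0}^3g_l\zeta^{-N-l}$, with $g_l\in\ep\Cm[[\ep]]$, such that the four elements
\begin{equation*}
v_i=g\zeta^i\qquad i=0,1,2,3
\end{equation*}
lie in $\ker\rho$. They satisfy $v_0v_2=v_1^2$ and $v_0v_3=v_1v_2$. For $c,c'\in\Cm[[\ep]]$ define $c_{ij}$ by
\begin{equation*}
c_{02}=-c_{11}=c,\qquad c_{03}=-c_{12}=c',
\end{equation*}
with all other $c_{ij}$ zero. Then $\sum c_{ij}v_iv_j=0$. Put
\begin{equation*}
w_\kappa=\sum c_{ij}\,(v_iQ_\kappa v_j+v_jQ_\kappa v_i),\qquad
b_\kappa=\sum c_{ij}\,(Q_\kappa v_i)(Q_\kappa v_j).
\end{equation*}
By \eqref{graph} and Lemma \ref{ring}(i), $(w_\kappa,b_\kappa)\in\Gamma_\kappa$. Moreover $w_\kappa=O(\ep)$, since $Q_\kappa v_i\equiv v_i\equiv\zeta^i$ modulo $\ep$.

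The condition $\rho(w_1)=0$ is one linear equation for $c,c'$. Choose a solution whose reductions $\bar c,\bar c'$ modulo $\ep$ are not both zero. Then $(w_1,Q_1w_1)\in\Gamma_1$, so $b_1-Q_1w_1\in\Cm[[\ep]]$ by Lemma \ref{ring}(ii). From $(w_2,b_2)$ we subtract the two elements $(w_1,Q_2w_1)$ and $(0,b_1-Q_1w_1)$ of $\Gamma_2$, and obtain
\begin{equation}\label{elem}
\big(w_2-w_1,\ b_2-b_1-(Q_2-Q_1)w_1\big)\in\Gamma_2.
\end{equation}

By \eqref{diff}, this pair is divisible by $\hk^2$. Divide it by $-\hk^2/8$ and reduce its second component modulo $\ep$. By Lemma \ref{ring}(ii) the result lies in $\Oo$. The term with $w_1$ disappears, because $w_1=O(\ep)$. Further, $(Y^2Q-QY^2)v_i$ reduces to $D^2\zeta^i-(D^2\zeta^i)^{\rm reg}$. So, modulo $\Oo$, the result equals
\begin{equation*}
\sum\bar c_{ij}\,\big(\zeta^iD^2\zeta^j+\zeta^jD^2\zeta^i\big)=-2\sum\bar c_{ij}\,(D\zeta^i)(D\zeta^j)=(2\bar c+4\bar c'\zeta)\,(D\zeta)^2,
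\end{equation*}
where we used $D^2\big(\sum\bar c_{ij}\zeta^{i+j}\big)=0$. But $(D\zeta)^2=\zeta^{2-2N}$ has a pole of order at least two. So this element is not in $\Oo$, which is a contradiction.
\end{proofof}

\subsection{Pseudo-differential operators of fractional order}

The freedom $\hk=\ep^s$ also gives a statement without any formal parameter. Let $\Psi_N$ be the algebra of formal pseudo-differential operators $\sum_{i\le n}u_i\pr^{i/N}$ with $u_i\in\F$. The operators of order less than one form a Lie subalgebra, and so do the operators of order at most one. For $N=1$ each has a complementary subalgebra, and the two splittings generate the modified KP and Harry Dym hierarchies \cite{KO}.

\begin{proposition}
For $N\ge2$, neither of these two subalgebras of $\Psi_N$ has a complementary Lie subalgebra invariant under $[\pr,\cdot]$.
\end{proposition}
\begin{proof}
Let $r=1-N$ and $Y=p^r\pr_p$. Weyl symbols, with $\pr\mapsto p^N/N$, identify $\Psi_N$ with $\A$ equipped with the product \eqref{moyal} at $\hk=1$. The series converges because $Y$ lowers the degree by $N$. The two subalgebras become $\A_{<m}$ with $m=N,N+1$.

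Let $P$ be the projection onto an invariant complementary subalgebra along $\A_{<m}$. Then $P-\frac12$ solves YB($\frac14$). Write $P=P_++\sum_{\delta\ge1}P^\delta$, where $P^\delta$ lowers the degree by $\delta$. Each $P^\delta$ commutes with $\pr_x$, and it is continuous since it vanishes on $\A_{<m}$.

Evaluate the Yang-Baxter equation on $ap^i,bp^j$ and separate the powers of $p$. The resulting identities say that $R=P_+-\frac12+\sum\ep^\delta P^\delta$ solves YB($\frac14$) for the product \eqref{moyal} with $\hk=\ep^N$. The Yang-Baxter equation implies that the flows \eqref{lax} commute \cite[Section 2.2]{BS09}. This contradicts Theorem \ref{main2}.
\end{proof}

There is no conflict with the fractional KP hierarchies of Khesin and Zakharevich \cite{KZ}. Their Lax operators have an arbitrary leading order, but the orders of the terms differ by integers, so only the splitting of $\Psi_1$ is used.

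\end{document}
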